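\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Automorphisms of noncommutative corona algebras\\
under the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a separable non-unital $C^*$-algebra and let $Q(A)$ be its corona
algebra. Coskey and Farah conjectured that the Continuum Hypothesis provides
nontrivial automorphisms of $Q(A)$. We settle the noncommutative part of this
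conjecture. Under the Continuum Hypothesis, $Q(A)$ has $2^{\cc}$ automorphisms
that are inner on every separable subalgebra if and only if it is not a finite
direct sum of homogeneous $C^*$-algebras. In the remaining case $Q(A)$ is the
section algebra of a matrix bundle over the \v Cech--Stone remainder of a
locally compact Polish space, and it has $2^{\cc}$ automorphisms exactly when
this remainder has $2^{\cc}$ homeomorphisms. In particular, the conjecture
holds whenever $A$ has an approximate unit of projections.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $A$ be a $C^*$-algebra, let $Q(A)=M(A)/A$ be its corona algebra and let
$q:M(A)\to Q(A)$ be the quotient map. An automorphism $\Phi$ of $Q(A)$ is
called {\it trivial} \cite{CF} if the set
\[
\{(x,y)\in M(A)^2:\ \Phi(q(x))=q(y)\}
\]
is Borel for the strict topology. Inner automorphisms are trivial, and for
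separable $A$ there are at most $\cc=2^{\aleph_0}$ trivial automorphisms. We
call $\Phi$ {\it locally inner} if on every separable subalgebra it agrees with
some inner automorphism. Such a $\Phi$ fixes the centre pointwise and preserves
every ideal.

A $C^*$-algebra is {\it homogeneous} if all its irreducible representations
have the same finite dimension, and {\it subhomogeneous} if these dimensions
are bounded. By an {\it Azumaya algebra} we mean a unital $C^*$-algebra that is
a finite direct sum of homogeneous ones. These are exactly the algebras of
continuous sections of locally trivial bundles of matrix algebras over compact
Hausdorff spaces \cite{Fell,TT}. An Azumaya algebra is therefore a finitely
generated projective module over its centre.

In all that follows $A$ is {\it separable and non-unital}, so that $Q(A)$ has
cardinality $\cc$. We write CH for the Continuum Hypothesis and
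$X^*=\beta X\setminus X$ for the \v Cech--Stone remainder of a locally compact
space $X$.

Under CH, nontrivial automorphisms were constructed by Rudin \cite{Rudin} for
$A=c_0$ and by Phillips and Weaver \cite{PW} for the Calkin algebra. Coskey and
Farah conjectured that CH implies their existence for every $A$
\cite[Conjecture 1.2]{CF}. Extending the method of \cite{Farah}, they proved
this when $A$ has a non-unital primitive quotient, which includes the simple
and the stable algebras. Countable saturation gives the same conclusion for
direct sums of unital algebras and for certain commutative algebras
\cite{FH,FS}. Vignati \cite{V17} proved a result that covers $C_0(X)$ for all
non-compact manifolds $X$. He also proved the companion conjecture, that forcing
axioms make all automorphisms trivial \cite{V22}, and recorded there that the CH
conjecture was unknown in general; see also the survey \cite{FGVV}. As noted in
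\cite{CF}, the known methods do not even cover all algebras with an approximate
unit of projections.

Our aim is to settle the conjecture for all coronas except those that are
commutative up to a matrix bundle. We prove that under CH the algebra $Q(A)$
has $2^{\cc}$ locally inner automorphisms unless it is Azumaya, in which case
every locally inner automorphism is inner (Theorem \ref{main}). We then show in
ZFC that an Azumaya corona is the section algebra of a matrix bundle over some
remainder $X^*$ (Theorem \ref{structure}). It has $2^{\cc}$ automorphisms if
and only if $X^*$ has $2^{\cc}$ homeomorphisms (Corollary \ref{dichotomy}).
We do not decide which remainders have this property, so we make no new claim
about commutative $A$. The reduction does suffice to prove the conjecture for
all algebras with an approximate unit of projections, and so for all algebras
of real rank zero.

Our tool is the device by which Manuilov \cite{Man} turns a discrete asymptotic
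homomorphism into a corona algebra into a genuine one. The terms of the sequence
are lifted, cut down by a carefully chosen quasicentral approximate unit, and
placed one after another along a diagonal. Errors that only tended to zero then
disappear in the quotient. We use this device in two forms,
\[
(a_n)\longmapsto q(a_1+a_2+a_3+\cdots)
\qquad\mbox{and}\qquad
(v_n)\longmapsto q(v_1v_2v_3\cdots).
\]
The first produces non-central elements commuting with a given separable
subalgebra. The second carries a transfinite construction through its limit
stages.

The transfinite construction is a binary tree of unitaries, as in \cite{PW}.
There the limit stages are handled by the related folding technique of Manuilov
and Thomsen \cite{MT}, together with paths of unitaries obtained from
Voiculescu's theorem. We replace these paths, which are special to the Calkin
algebra, by a group of unitaries that is closed under infinite products in
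every corona.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infinite sums and products in the corona}

Fix a strictly positive element $k\in A$ and an approximate unit $(e_n)$ of
positive contractions with $e_{n+1}e_n=e_n$. A bounded sequence $(x_n)$ in
$M(A)$ tends strictly to $x$ if and only if
$\norm{(x_n-x)k}+\norm{k(x_n-x)}\to0$. On bounded sets multiplication is
strictly continuous and the norm is strictly lower semicontinuous. For every
countable subset of $M(A)$ there is a {\it quasicentral} approximate unit, that
is, a sequential approximate unit of positive contractions in $A$ that
asymptotically commutes with each element of the subset \cite{Arveson}.

We say that a bounded sequence in $A$ {\it escapes} if it tends to zero
strictly. Our first lemma is a standard diagonal argument. It supplies a
diagonal when $A$ is not stable.

\begin{lem}\label{sums}
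Let $(a^1_n),\dots,(a^r_n)$ be escaping sequences. After passing to a common
subsequence, the series $\sum_na_n^i$ converge strictly, and the assignment
\[
(a_n^i)_n+c_0(A)\longmapsto q\Bigl(\sum_na_n^i\Bigr),\qquad i=1,\dots,r,
\]
extends to an isometric $*$-homomorphism into $Q(A)$ from the $C^*$-subalgebra
of $\ell^\infty(A)/c_0(A)$ generated by these $r$ elements.
\end{lem}

\begin{proof}
Put $l_1=1$. Given $l_j$, choose $n_j>n_{j-1}$ such that $e_{l_j}$ almost
annihilates all the $a^i_{n_j}$ on both sides. Then choose $m_j>l_j$ such that
$e_{m_j}$ is almost a unit for them. In this way we can arrange that
\begin{equation}\label{cut}
\norm{a^i_{n_j}-g_ja^i_{n_j}g_j}\le2^{-j},\qquad\mbox{where }
g_j=e_{m_j}-e_{l_j}.
\end{equation}
Put $l_{j+1}=m_j+1$ and continue.

The algebras $B_j=\overline{g_jAg_j}$ are mutually orthogonal, and $B_je_l=0$
for $l<l_j$. Hence $\sum_jy_j$ converges strictly for every bounded sequence
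$y_j\in B_j$, and summation is a $*$-homomorphism $\prod B_j\to M(A)$. It maps
$\bigoplus B_j$ into $A$. Conversely, if $y=\sum y_j$ lies in $A$, then
$y_jy_j^*=yy_j^*\to0$. So we obtain an embedding
$\prod B_j/\bigoplus B_j\to Q(A)$. By (\ref{cut}), each $(a^i_{n_j})_j$ differs
from an element of $\prod B_j$ by an absolutely summable sequence, and the
lemma follows.
\end{proof}

For a countable set $D\subset Q(A)$, let $G(D)$ be the set of all $u\in Q(A)$
for which there are unitaries $v_n\in M(A)$ such that
\begin{enumerate}
\item $q(v_n)=u$ for every $n$;
\item $v_n\to1$ strictly;
\item $\norm{[v_n,x]}\to0$ whenever $q(x)\in D$.
\end{enumerate}
By (ii) we have $\norm{[v_n,a]}\to0$ for $a\in A$, so it is enough to check
(iii) on one lifting of each element of $D$. Clearly $G(D)$ is a group of
unitaries commuting with $D$, and $G(D_2)\subset G(D_1)$ if $D_1\subset D_2$.

\begin{lem}\label{exp}
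If $h=h^*\in Q(A)$ commutes with $D$, then $e^{ih}\in G(D)$.
\end{lem}

\begin{proof}
Let $y$ be a selfadjoint lifting of $h$. Choose a lifting of each element of
$D$, and let $(f_n)$ be a quasicentral approximate unit for these liftings. The
elements $y_n=(1-f_n)y(1-f_n)$ lift $h$ and tend to zero strictly. For each
chosen lifting $x$ we have $[y,x]\in A$, hence
\[
\norm{[y_n,x]}\le\norm{(1-f_n)[y,x](1-f_n)}+2\norm y\,\norm{[f_n,x]}\to0 .
\]
Put $v_n=e^{iy_n}$. The inequalities $\norm{[v_n,x]}\le\norm{[y_n,x]}$,
$\norm{(v_n-1)k}\le\norm{y_nk}$ and $\norm{k(v_n-1)}\le\norm{ky_n}$ give (ii)
and (iii).
\end{proof}

The next lemma is the reason for introducing $G(D)$. It says that infinite
products exist, and that their tails lie in the same groups as their factors.

\begin{lem}\label{products}
Let $D_1\subset D_2\subset\cdots$ be countable subsets of $Q(A)$ and let
$w_j\in G(D_j)$. Then there is a unitary $w\in Q(A)$ such that
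\[
(w_1\cdots w_{n-1})^*w\in G(D_n)\qquad\mbox{for every }n\ge1.
\]
\end{lem}

\begin{proof}
Choose a lifting of each element of $\bigcup_jD_j$. Write the set of these
liftings as an increasing union of finite sets $F_j$ with $q(F_j)\subset D_j$.
Using $w_j\in G(D_j)$, choose by induction unitary liftings $v_j$ of $w_j$ such
that, with $P_0=1$ and $P_j=v_1\cdots v_j$,
\[
\norm{(v_j-1)k}\le2^{-j},\qquad\norm{kP_{j-1}(v_j-1)}\le2^{-j},\qquad
\norm{[v_j,x]}\le2^{-j}\quad(x\in F_j).
\]
The first two estimates show that $(P_j)$ is strictly Cauchy. Its limit $P$ is
a unitary, and we put $w=q(P)$.

The tails $R_n=P_{n-1}^*P$ tend to $1$ strictly. Since $R_n$ is the strict limit
of $v_n\cdots v_m$ as $m\to\infty$, the third estimate gives
\begin{equation}\label{tail}
\norm{[R_n,x]}\le2^{1-n}\qquad(x\in F_n).
\end{equation}

Fix $n$. We must show that $q(R_n)=(w_1\cdots w_{n-1})^*w$ lies in $G(D_n)$.
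For each $m>n$ the finite product $w_n\cdots w_{m-1}$ belongs to $G(D_n)$. So
it has a unitary lifting $y_m$ such that
\[
\norm{(y_m-1)k}+\norm{k(y_m-1)}\le\frac1m,\qquad
\norm{[y_m,x]}\le\frac1m\quad(x\in F_m,\ q(x)\in D_n).
\]
Every unitary $y_mR_m$ lifts $q(R_n)$, and $y_mR_m\to1$ strictly. By
(\ref{tail}) and the choice of $y_m$, this sequence asymptotically commutes
with the chosen lifting of each element of $D_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A construction of automorphisms}

We now need non-central elements in the groups $G(D)$. For a unital
$C^*$-algebra $C$, the set of unital $*$-homomorphisms $C\to M_d$ is compact in
the topology of pointwise convergence. This gives a way to recognize Azumaya
algebras.

\begin{lem}\label{azumaya}
Let $C$ be a unital $C^*$-algebra. For $d=1,\dots,N$ let $K_d$ be a compact,
possibly empty, set of irreducible representations $C\to M_d$. If these
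representations together separate the points of $C$, then $C$ is Azumaya.
\end{lem}

\begin{proof}
Let $I_d=\bigcap_{\rho\in K_d}\ker\rho$. Then $C/I_d$ embeds in $C(K_d,M_d)$.
Every irreducible representation of $C/I_d$ is thus contained in the
restriction of a point evaluation. These restrictions are irreducible, so all
irreducible representations of $C/I_d$ have dimension $d$. It follows that
$I_d+I_{d'}=C$ for $d\ne d'$. Since $\bigcap_dI_d=0$, the Chinese remainder
theorem gives $C\cong\bigoplus_dC/I_d$.
\end{proof}

The following lemma is akin to the results of Akemann and Pedersen \cite{AP} on
central sequences in separable $C^*$-algebras. Its convexity step is the one
used to construct quasicentral approximate units.

\begin{lem}\label{almost}
Let $C$ be a unital $C^*$-algebra that is not Azumaya. For every finite set
$F\subset C$ and every $\e>0$ there are a positive contraction $h\in C$ and a
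unitary $b\in C$ such that
\[
\norm{[h,x]}<\e\quad(x\in F),\qquad\norm{[h,b]}>\tfrac12 .
\]
\end{lem}

\begin{proof}
We may assume that $F$ is a selfadjoint set of contractions containing $1$. We
first find an irreducible representation $\pi$ on a Hilbert space $H$, a
positive contraction $t$ on $H$ and unit vectors $\xi,\eta\in H$ such that
\begin{equation}\label{t}
t\xi=\xi,\qquad t\eta=0,\qquad\norm{[t,\pi(x)]}<\e\quad(x\in F).
\end{equation}

Suppose that $C$ is not subhomogeneous. Take $N>2/\e$, an irreducible
representation $\pi$ of dimension greater than $|F|^N$, and a unit vector
$\xi$. For $j\ge0$ let $p_j$ be the projection onto the span of $\pi(F)^j\xi$,
and let $p_{-1}=0$. These projections increase, and for $x\in F$ we have
\[
(1-p_j)\pi(x)p_j=(p_{j+1}-p_j)\pi(x)(p_j-p_{j-1}).
\]
For different $j$ these operators have orthogonal ranges and orthogonal
supports, so any finite sum of them is a contraction. The same holds for $x^*$.
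Hence $t=\frac1N(p_0+\dots+p_{N-1})$ satisfies $\norm{[t,\pi(x)]}\le2/N$. Also
$t\xi=\xi$, and $t$ has a non-zero kernel because its rank is less than
$\dim H$.

Suppose that $C$ is subhomogeneous. By Lemma \ref{azumaya}, for some $d$ the
irreducible representations $C\to M_d$ do not form a closed set. So a net of
them converges to a reducible unital representation $\rho$. Let $t\ne0,1$ be a
projection commuting with $\rho(C)$. Then (\ref{t}) holds for any $\pi$ far
enough along the net.

In both cases, regard $t$ as an element of the direct summand $B(H)$ of
$C^{**}$, so that $\norm{[t,x]}<\e$ for $x\in F$. By Kaplansky's density
theorem, $t$ lies in the weak$^*$ closure of the convex set
\[
S=\bigl\{h\in C:\ 0\le h\le1,\ \ip{\pi(h)\xi}{\xi}>\tfrac34,\
\ip{\pi(h)\eta}{\eta}<\tfrac14\bigr\}.
\]
Consider the map $h\mapsto([h,x])_{x\in F}$ into $C^F$ with the maximum norm.
Suppose that the image of $S$ misses the open ball of radius $\e$ about zero.
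By the Hahn--Banach theorem, some functional of norm one then has real part at
least $\e$ on this image. Passing to the weak$^*$ limit gives
$\max_{x\in F}\norm{[t,x]}\ge\e$, which is false. So some $h\in S$ satisfies
$\norm{[h,x]}<\e$ for all $x\in F$.

By Kadison's transitivity theorem there is a unitary $b\in C$ with
$\pi(b)\eta=\xi$. Then
\[
\norm{[h,b]}=\norm{b^*hb-h}\ge\ip{\pi(h)\xi}{\xi}-\ip{\pi(h)\eta}{\eta}
>\tfrac12 .
\]
\end{proof}

For $C=Q(A)$, the diagonal construction makes these approximate relations
exact.

\begin{lem}\label{exact}
If $Q(A)$ is not Azumaya, then for every countable $D\subset Q(A)$ the group
$G(D)$ contains a non-central element of $Q(A)$.
\end{lem}

\begin{proof}
Let $x_1,x_2,\ldots\in M(A)$ be such that $D\subset\{q(x_1),q(x_2),\ldots\}$.
Fix $n$. Applying Lemma \ref{almost} to $Q(A)$ and lifting, we get contractions
$y=y^*$ and $z$ in $M(A)$ with
\[
\norm{q([y,x_i])}<2^{-n}\quad(i\le n),\qquad\norm{q([y,z])}>\tfrac12 .
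\]
Let $(f_l)$ be a quasicentral approximate unit for $y,z,x_1,\dots,x_n$, and
consider the selfadjoint contractions $g=f_{l'}-f_l$. As $l,l'\to\infty$, they
asymptotically commute with $y,z,x_1,\dots,x_n$, and $\norm{ga}\to0$ for all
$a\in A$. In particular $\limsup\norm{gxg}\le\norm{q(x)}$ for all $x\in M(A)$.
So there is an $l$ such that, for all $l'\ge l$,
\begin{gather*}
\norm{gk}<1/n,\qquad\norm{[gyg,x_i]}<2^{-n}\quad(i\le n),\\
\norm{[gyg,gzg]-g^2[y,z]g^2}<\tfrac14 .
\end{gather*}
Fix this $l$ and let $l'\to\infty$. Then $g^2[y,z]g^2$ tends strictly to
$(1-f_l)^2[y,z](1-f_l)^2$, whose norm is at least $\norm{q([y,z])}>\frac12$.
Hence, for large $l'$, the contractions $h_n=gyg$ and $b_n=gzg$ in $A$ satisfy
$\norm{[h_n,b_n]}>\frac14$.

Doing this for every $n$, we obtain two escaping sequences $(h_n)$ and $(b_n)$.
Pass to a subsequence as in Lemma \ref{sums}, and put $h=q(\sum h_n)$ and
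$b=q(\sum b_n)$. Then $h$ is a selfadjoint contraction and
$\norm{[h,b]}\ge\frac14$. For each $i$ the series $\sum_n[h_n,x_i]$ converges
in the norm of $A$, so $h$ commutes with $D$. By Lemma \ref{exp} we have
$e^{ih}\in G(D)$. This unitary is not central, because $h$ is a continuous
function of it.
\end{proof}

\begin{thm}\label{main}
Assume CH. The following conditions are equivalent:
\begin{enumerate}
\item $Q(A)$ is not Azumaya;
\item $Q(A)$ has $2^{\cc}$ locally inner automorphisms;
\item $Q(A)$ has a nontrivial locally inner automorphism;
\item $Q(A)$ has a locally inner automorphism that is not inner.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold because there are
at most $\cc$ trivial automorphisms and these include the inner ones.

Suppose that $Q(A)$ is Azumaya, and choose finitely many generators of it as a
module over its centre. A locally inner automorphism agrees with an inner one
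on these generators. Both fix the centre, so they are equal. This proves
(iv)$\Rightarrow$(i).

Now assume (i). Using CH, write $Q(A)=\{c_\alpha:\alpha<\omega_1\}$. For every
$0$--$1$ sequence $s$ of countable ordinal length we define a unitary
$u_s\in Q(A)$ and a countable set $D_s\subset Q(A)$ such that
\begin{equation}\label{coherent}
D_s\subset D_t\quad\mbox{and}\quad u_s^*u_t\in G(D_s)
\qquad\mbox{whenever $t$ extends $s$.}
\end{equation}
We start with $u_\emptyset=1$ and $D_\emptyset=\emptyset$.

Let $u_s$ and $D_s$ be defined, with $s$ of length $\alpha$. By Lemma
\ref{exact} there are $w_s\in G(D_s)$ and $b_s\in Q(A)$ with
$w_sb_sw_s^*\ne b_s$. Put
\[
u_{s0}=u_s,\qquad u_{s1}=u_sw_s,\qquad
D_{si}=D_s\cup\{b_s,\ c_\alpha,\ u_{si}^*c_\alpha u_{si}\}\quad(i=0,1).
\]
Condition (\ref{coherent})ersists, since the groups $G(D)$ decrease as $D$
grows.

Let $t$ have limit length. Choose proper initial segments
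$s_1\subset s_2\subset\cdots$ with union $t$, and apply Lemma \ref{products} to
the unitaries $w_j=u_{s_j}^*u_{s_{j+1}}\in G(D_{s_j})$. With the resulting
unitary $w$, put $u_t=u_{s_1}w$ and $D_t=\bigcup_jD_{s_j}$. Then
\[
u_{s_n}^*u_t=(w_1\cdots w_{n-1})^*w\in G(D_{s_n})\qquad\mbox{for all }n.
\]
Any proper initial segment $s$ of $t$ is contained in some $s_n$, so
$u_s^*u_t=(u_s^*u_{s_n})(u_{s_n}^*u_t)\in G(D_s)$. This completes the
recursion.

Let $\sigma$ be a $0$--$1$ sequence of length $\omega_1$. Every countable subset
of $Q(A)$ lies in $D_s$ for some initial segment $s$ of $\sigma$. By
(\ref{coherent}), the formula
\[
\Phi_\sigma(c)=u_scu_s^*\qquad(s\subset\sigma,\ c\in D_s)
\]
defines a map on $Q(A)$ that agrees with an inner automorphism on every
countable set. So $\Phi_\sigma$ is an injective $*$-homomorphism, and by
continuity it agrees with an inner automorphism on every separable subalgebra.
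It is surjective: if $t\subset\sigma$ has length $\alpha+1$, then
$\Phi_\sigma(u_t^*c_\alpha u_t)=c_\alpha$.

Finally, if $\sigma$ extends $s0$ and $\sigma'$ extends $s1$, then
\[
\Phi_\sigma(b_s)=u_sb_su_s^*\ne u_sw_sb_sw_s^*u_s^*=\Phi_{\sigma'}(b_s).
\]
We have thus found $2^{\aleph_1}=2^{\cc}$ distinct locally inner automorphisms.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case of an Azumaya corona}

We now identify the algebras to which Theorem \ref{main} does not apply. No
set-theoretic assumption is needed until Corollary \ref{dichotomy}. Consider
the non-zero hereditary subalgebras
\[
A_m=\{a\in A:\ ae_m=e_ma=0\}.
\]
Each $e_n$ multiplies $A_m$ into itself, and every bounded sequence $(a_m)$
with $a_m\in A_m$ escapes. For an irreducible representation $\pi$ of $A$ on
$H$, extended to $M(A)$, put $H_m=\overline{\pi(A_m)H}$. If $H_m\neq0$, then
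$A_m$ acts irreducibly on it. Every irreducible representation of $A_m$ arises
in this way.

\begin{lem}\label{connect}
Suppose that $Q(A)$ is Azumaya. Let $w_1,\dots,w_r\in M(A)$ lift generators of
$Q(A)$ as a module over its centre. Then there is an $m$ such that, for every
irreducible representation $\pi$ of $A$ and all unit vectors $\xi,\eta\in H_m$,
\begin{equation}\label{link}
\max_i|\ip{\pi(w_i)\eta}{\xi}|\ge1/m .
\end{equation}
In particular $\dim H_m\le r$, so $A_m$ is subhomogeneous.
\end{lem}

\begin{proof}
Suppose that (\ref{link}) fails for every $m$. Fix $m$ and let $\pi,\xi,\eta$
witness the failure. By Kadison's transitivity theorem there are contractions
$a,b_m\in A_m$ with $\pi(a)\xi=\xi$ and $\pi(b_m)\xi=\eta$. As these are
contractions, we also have $\pi(a^*)\xi=\xi$ and $\pi(b_m^*)\eta=\xi$.

The vector $\xi$ defines a pure state $\omega$ of $A_m$. The elements $aw_ib_m$
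lie in $A_m$, and $\omega(aw_ib_m)=\ip{\pi(w_i)\eta}{\xi}$. By excision of pure
states \cite[Proposition 2.2]{AAP}, there is a positive contraction $s\in A_m$
with $\omega(s)=1$ and
\[
\norm{s\,aw_ib_m\,s-\omega(aw_ib_m)s^2}<1/m\qquad(i=1,\dots,r).
\]
Put $x_m=sa$ and $y_m=b_ms$. Then $\norm{x_mw_iy_m}<2/m$. On the other hand,
$\pi(x_mb_m^*y_m)\xi=\xi$, so $\norm{x_mb_m^*y_m}=1$.

Apply Lemma \ref{sums} to the escaping sequences $(x_m)$, $(y_m)$, $(b_m)$ and
$(w_iy_m)$, $i=1,\dots,r$. Let $x,y,b\in Q(A)$ be the images of the first
three. Since $\sum_mw_iy_m=w_i\sum_my_m$, we obtain $xq(w_i)y=0$ for all $i$,
while $\norm{xb^*y}=1$. This is impossible, because $b^*$ is a combination of
the $q(w_i)$ with central coefficients.

For the last assertion, fix $\eta$. By (\ref{link}), no unit vector of $H_m$ is
orthogonal to all the $r$ vectors $\pi(w_i)\eta$.
\end{proof}

\begin{thm}\label{structure}
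Suppose that $Q(A)$ is Azumaya. Then there are a locally compact, non-compact
Polish space $X$ and a locally trivial bundle of matrix algebras over $\beta X$
such that $Q(A)$ is isomorphic to the algebra of its continuous sections over
$X^*$. If $A$ has an approximate unit of projections, then $X$ can be chosen to
be a disjoint union of compact open sets.
\end{thm}

\begin{proof}
Take $w_1,\dots,w_r$ and $m$ from Lemma \ref{connect}. Let $I$ be the closed
ideal of $A_m$ generated by $e_{m+1}A_m$, and put $B=A_m/I$. We show that
$Q(A)\cong Q(B)$ and that $M(B)$ is Azumaya.

Choose $l$ such that $\norm{e_{m+2}w_i(1-e_{l-1})}<1/m$ for all $i$. We claim
that
\begin{equation}\label{bounded}
(1-e_l)I=0 .
\end{equation}
Let $\pi$ be an irreducible representation of $A$ with $\pi(I)\ne0$. Then
$\pi(e_{m+1})H_m$ contains a unit vector $\xi$, and $\pi(e_{m+2})\xi=\xi$. If
$\pi(1-e_l)H_m$ contained a unit vector $\eta$, then $\pi(e_{l-1})\eta=0$, and
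so
\[
|\ip{\pi(w_i)\eta}{\xi}|=|\ip{\pi(e_{m+2}w_i(1-e_{l-1}))\eta}{\xi}|<1/m
\]
for all $i$. This contradicts (\ref{link}). Thus $\pi(1-e_l)$ vanishes on
$H_m$, which proves (\ref{bounded}).

The canonical map $\theta:M(A_m)\to M(B)$ is surjective by the noncommutative
Tietze theorem \cite[3.12.10]{Pedersen}. Put $f=1-e_{m+1}$. Then $f$ is a
multiplier of $A_m$ and $\theta(f)=1$. Since $fe_m=0$, we have
$fAf\subset A_m$, and $fxf$ is a multiplier of $A_m$ for every $x\in M(A)$.
Define
\[
\Psi:M(A)\to M(B),\qquad\Psi(x)=\theta(fxf).
\]
This map is linear and $*$-preserving, and it agrees with $\theta$ on $A_m$.
Hence $\Psi(A)=B$. Since $1-f^2\in A$, we also have
\[
\Psi(xy)-\Psi(x)\Psi(y)=\Psi\bigl(x(1-f^2)y\bigr)\in B .
\]
So $\Psi$ induces a $*$-homomorphism $Q(A)\to Q(B)$.

To prove that it is injective, let $\Psi(x)\in B$. After subtracting an element
of $A$ we may assume that $\Psi(x)=0$, that is, $fxfA_m\subset I$. By
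(\ref{bounded}) we get $(1-e_l)fxf\cdot fe_nf=0$ for all $n$. Letting
$n\to\infty$ gives $(1-e_l)fxf^3=0$, so $q(x)=0$.

To prove that it is surjective, let $y\in M(A_m)\subset A^{**}$. For $a\in A$
we have $faa^*f\in A_m$, so $fa$ lies in the closed span of $A_mA$. Therefore
$yfA\subset A$, and similarly $Afy\subset A$. Thus $fyf\in M(A)$, and
$\Psi(fyf)=\theta(y)$. As $\theta$ is surjective, we conclude that
$Q(A)\cong Q(B)$.

For $d\le r$, let $K_d$ be the set of unital $*$-homomorphisms
$\rho:M(B)\to M_d$ such that
\[
\max_i|\ip{\rho(\Psi(w_i))\eta}{\xi}|\ge1/m
\qquad\mbox{for all unit vectors }\xi,\eta\in\mathbb C^d .
\]
This set is compact and consists of irreducible representations. An irreducible
representation of $B$ is a representation of $A_m$ on some $H_m$ on which $f$
acts as the identity. By Lemma \ref{connect}, its extension to $M(B)$ belongs
to one of the sets $K_d$. These extensions separate the points of $M(B)$, so
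$M(B)$ is Azumaya by Lemma \ref{azumaya}.

Write $M(B)$ as the section algebra of a matrix bundle over a compact space
$Y$. The ideal $B$ consists of the sections vanishing outside an open set
$X\subset Y$. This set is the spectrum of the separable algebra $B$, so it is
second countable and hence Polish. By the Dauns--Hofmann theorem, restriction
is an isomorphism from the centre $C(Y)$ of $M(B)$ onto $C_b(X)$. Thus
$Y=\beta X$, and $Q(B)$ is the algebra of sections over $X^*$. The space $X$ is
not compact, because $Q(A)\ne0$.

If $A$ has an approximate unit of projections, we take the $e_n$ to be
projections. The images of $e_n-e_m$, $n>m$, then form an increasing
approximate unit of projections in $B$. The support of a projection in $B$ is
compact and open, so $X$ is an increasing union of compact open sets. Taking
successive differences completes the proof.
\end{proof}

It remains to see that the bundle does not affect the count of automorphisms.

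\begin{lem}\label{count}
Let $C$ be an Azumaya algebra of cardinality $\cc$ with centre $Z$. Then the
restriction map $\Aut(C)\to\Aut(Z)$ has kernel of cardinality at most $\cc$ and
image of index at most $\cc$.
\end{lem}

\begin{proof}
An automorphism in the kernel is determined by its values on finitely many
module generators. This gives the first assertion.

Consider $*$-algebras over $Z$ that are finitely generated and projective as
modules. Each is described by an idempotent matrix over $Z$, together with
finitely many structure constants in $Z$ for the product and the involution. So
there are at most $\cc$ of them up to $Z$-linear $*$-isomorphism. For
$\alpha\in\Aut(Z)$, let $C_\alpha$ be $C$ with the module structure
$z\cdot c=\alpha(z)c$. A $Z$-linear $*$-isomorphism $C_\alpha\to C_\beta$ is an
automorphism of $C$ that restricts to $\beta\alpha^{-1}$ on $Z$. Hence the
image of the restriction map has at most $\cc$ cosets.
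\end{proof}

Theorems \ref{main} and \ref{structure} and Lemma \ref{count} together describe
all possible exceptions.

\begin{cor}\label{dichotomy}
Assume CH. Then $Q(A)$ has fewer than $2^{\cc}$ automorphisms if and only if it
is the section algebra of a matrix bundle over $X^*$, where $X$ is a locally
compact, non-compact Polish space and $X^*$ has fewer than $2^{\cc}$
homeomorphisms. \hfill$\Box$
\end{cor}

\begin{cor}\label{classes}
Assume CH. In each of the following cases $Q(A)$ has $2^{\cc}$ automorphisms,
and hence nontrivial ones:
\begin{enumerate}
\item $A$ has an approximate unit of projections, for example $A$ has real rank
zero;
\item $A$ is antiliminal, that is, it has no non-zero commutative hereditary
subalgebra;
\item $A=A_0\otimes_{\min}C$, where $A_0$ is non-unital and $C$ is not
subhomogeneous.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Theorem \ref{main} we may assume that $Q(A)$ is Azumaya. Theorem
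\ref{structure} then gives $Q(A)\cong\prod B_j/\bigoplus B_j$ for a sequence of
non-zero unital separable algebras $B_j$. Such a reduced product has density
$\cc$ and is countably saturated \cite{FS}. Under CH, every countably saturated
$C^*$-algebra of density $\aleph_1$ has $2^{\aleph_1}$ automorphisms
\cite[Chapter 16]{Book}.

(ii) A non-zero subhomogeneous algebra has a non-zero commutative hereditary
subalgebra, so no $A_m$ is subhomogeneous. By Lemma \ref{connect}, $Q(A)$ is not
Azumaya, and Theorem \ref{main} applies.

(iii) The map $c\mapsto q(1\otimes c)$ embeds $C$ in $Q(A)$. So $Q(A)$ is not
subhomogeneous, and Theorem \ref{main} applies again.
\end{proof}

Under the Open Colouring Axiom and Martin's Axiom $\mathrm{MA}_{\aleph_1}$ all
automorphisms of $Q(A)$ are trivial \cite{V22}. The existence of nontrivial
automorphisms is therefore independent of ZFC for these algebras, and for every
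$A$ whose corona is not Azumaya.

\begin{rmk}{\rm
Under CH, Theorem \ref{main} contains the separable case of the theorem of
Coskey and Farah. Indeed, let $\pi$ be an irreducible representation with
$\pi(A)$ non-unital. Then $\pi(1-e_{m+1})$ has infinite rank for every $m$,
since otherwise $\pi(1-e_n)=\pi(1-e_n)\pi(1-e_{m+1})$ would tend to zero in
norm. So every $H_m$ is infinite-dimensional, and $Q(A)$ is not Azumaya by
Lemma \ref{connect}.
}\end{rmk}

\begin{rmk}{\rm
Theorem \ref{main} also applies to subhomogeneous algebras over arbitrary
spaces. Let $X$ be locally compact and Polish, let $Y\subset X$ be closed with
non-compact boundary, and let
\[
A=\{a\in C_0(X,M_2):\ a(y)\mbox{ is diagonal for all }y\in Y\}.
\]
Given finitely many multipliers, choose points $x_n\notin Y$ tending to
infinity and so close to $Y$ that the values of these multipliers at $x_n$ are
asymptotically diagonal. Evaluation along a free ultrafilter on $(x_n)$ is an
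irreducible two-dimensional representation of $Q(A)$ in which the given
elements are diagonal. So they do not generate $Q(A)$ over its centre, and
$Q(A)$ is not Azumaya.
}\end{rmk}

For the algebras treated in \cite{CF} it is enough to assume
$\mathfrak d=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$, where $\mathfrak d$ is
the dominating number. As observed there, these assumptions are consistent with
the triviality of all automorphisms of $Q(c_0)$. So they cannot replace CH in
Corollary \ref{classes}\,(i).

\begin{prob}{\rm
For which $A$ do these two weaker assumptions imply that $Q(A)$ has a
nontrivial locally inner automorphism?
}\end{prob}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
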